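\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Information Aggregation in Collective Experimentation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{chen} considers a large group that votes on whether to keep a risky action with correlated payoffs. Raising the approval threshold $k$ prolongs experimentation up to a myopic bound, and information is aggregated exactly when $k$ lies below an explicit value $k^*$. We give a short, self-contained proof. The limit cut-off is read off from the sign of one decreasing function at fixed dates, and aggregation follows from the mean value theorem. The argument also settles two boundary cases. At $k=k^*$, where the original proof is incomplete, the risky action survives in the favorable state with limiting probability $1/2$. At $k=1$, the stated limit cut-off needs a correction.

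\medskip
\noindent\textbf{Keywords:} strategic experimentation, pivotal voting, information aggregation.\\
\textbf{JEL classification:} C73, D70, D83.
\end{abstract}

\section{Introduction}

Groups often try a policy before committing to it. The members of a cooperative, for instance, may test a new supplier and later vote on whether to keep it. Each member sees only her own results, although those of the others would tell her something about her prospects. The voting rule then determines both how long the trial lasts and whether it ends in the right decision.

The standard model of such trials is the exponential bandit of \citet{krc}. \citet{strulovici} places the bandit under the control of a vote and shows that, with independent types, members of a large group vote myopically. \citet{chen} lets types be correlated through an unknown state and keeps payoffs private, so that an agent learns about the state from the event that her vote is pivotal.

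Chen's main theorem (Propositions 2 and 3 of that paper) has two parts. First, as the group grows, the date at which unsuccessful agents withdraw their support converges. The limit increases with the threshold $k$ until it reaches a myopic bound. Second, the final decision matches the state if and only if $k$ is below a critical value $k^*$. The original proof writes the equilibrium condition as the product of a likelihood ratio and a payoff ratio. It excludes four kinds of subsequences by contradiction, and then two further cases to obtain aggregation.

We replace these steps with two observations. The first is that the equilibrium condition, divided by the pivotal voter's belief, says that her myopic gain times a factor of order $N$, plus a bounded term, equals zero. Here $N$ is the size of the group. This sum decreases over time, so its sign at fixed dates locates its root. The second concerns the share of successful agents that would leave beliefs about the state unchanged. By the mean value theorem, this share lies strictly between the expected shares in the two states. Each part of the theorem then takes a few lines.

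The proof also deals with two boundary cases. At $k=k^*$ the limiting vote share equals the threshold, so the law of large numbers used by Chen does not determine the outcome. We confirm that aggregation fails there, and we compute the limiting probability. At $k=1$ the claim that the cut-off converges to the myopic bound is false, and we give the correct limit. The conclusion about aggregation is unaffected.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:large} states the main theorem. Section~\ref{sec:rev} treats Chen's extension to a reversible safe action, on which the main theorem does not depend. Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:end} concludes. The proofs are in the Appendix. Propositions are numbered as in \citet{chen}.

\section{Model and Equilibrium}\label{sec:model}

\subsection{Model Setting}

The model is that of \citet{chen}. There are $N$ agents, who discount at rate $r>0$ and vote in continuous time between a risky action $R$ and a safe action $S$. Fix $k\in(0,1]$ and put $m=\lceil kN\rceil$. The group uses $R$ as long as it receives at least $m$ votes, and otherwise switches to $S$ forever. Vote totals are public and payoffs are private.

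An unobserved state $\omega\in\{H,L\}$ equals $H$ with probability $q_0\in(0,1)$. Given $\omega$, each agent is independently \emph{good} with probability $\rho_\omega$, where $0<\rho_L<\rho_H<1$. Agents do not observe their types. Action $S$ pays everyone a flow $s$. Action $R$ pays a good agent lump sums at the jumps of her own independent Poisson process, with rate $\lambda>0$ and expected flow $g>0$. It pays other agents nothing. The parameters satisfy
\begin{equation}\label{eq:ass}
\rho_Hg>s>\rho_Lg,\qquad \bigl(q_0\rho_H+(1-q_0)\rho_L\bigr)g>s.
\end{equation}
An agent is a \emph{sure winner} once she has received a lump sum, and an \emph{unsure voter} until then.

\subsection{Equilibria}

In the profiles considered, sure winners always vote for $R$. Unsure voters do so before a common cut-off date and vote for $S$ from then on. Thus $R$ is kept forever if there are at least $m$ sure winners at the cut-off, and is dropped otherwise. An unsure voter is \emph{pivotal} at the cut-off if there are exactly $m-1$ sure winners. Following Chen, an \emph{equilibrium cut-off} is a positive date at which a pivotal unsure voter is indifferent between the two actions.\footnote{We take this solution concept as given. When $m<N$, no single vote matters before the cut-off, and the proof of Proposition~\ref{p1} shows that a pivotal unsure voter loses by continuing after it. When $m=N$, each agent also holds a veto at earlier dates, and we make no claim about her incentive to use it. Our proof that aggregation fails at $k=1$ applies to arbitrary cut-offs.}

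\subsection{Beliefs}

Suppose that $R$ has been used until date $t$. In state $\omega$, an agent is a sure winner with probability $w_\omega(t)$, and an unsure voter is good with probability $p_\omega(t)$, where
\[
w_\omega(t)=\rho_\omega(1-e^{-\lambda t}),\qquad p_\omega(t)=1-\frac{1-\rho_\omega}{1-w_\omega(t)}.
\]
We have $0<p_L<p_H$, and $p_\omega$ falls from $\rho_\omega$ to $0$ with $p_\omega'=-\lambda p_\omega(1-p_\omega)<0$.

Each sure winner raises the log odds of $H$ by $\alpha$, and each unsure voter lowers them by $\beta(t)$. The two effects cancel when the share of sure winners equals the \emph{neutral share} $\kappa(t)$, where
\[
\alpha=\ln\frac{\rho_H}{\rho_L},\qquad \beta(t)=\ln\frac{1-w_L(t)}{1-w_H(t)},\qquad \kappa(t)=\frac{\beta(t)}{\alpha+\beta(t)}.
\]
Since $\beta(0)=0$ and $\beta'=\lambda(p_H-p_L)>0$, the function $\kappa$ is continuous and strictly increasing, with $\kappa(0)=0$ and $\kappa<1$. Given $K$ sure winners, Bayes' rule reads
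\begin{equation}\label{eq:odds}
\frac{\Pr(H\mid K,t)}{\Pr(L\mid K,t)}=\frac{q_0}{1-q_0}\exp\Bigl\{\bigl(\alpha+\beta(t)\bigr)\bigl(K-N\kappa(t)\bigr)\Bigr\},
\end{equation}
and an unsure voter is good with probability
\[
P_K(t)=\Pr(H\mid K,t)\,p_H(t)+\Pr(L\mid K,t)\,p_L(t)\in[p_L(t),p_H(t)].
\]
The exponent in \eqref{eq:odds} equals $K\alpha-(N-K)\beta(t)$, which is nonincreasing in $t$. Hence $P_K$ is strictly decreasing.

\subsection{Equilibrium Characterization}

A pivotal unsure voter who prolongs $R$ gains the flow $gP_{m-1}-s$. At rate $\lambda P_{m-1}$ she receives a lump sum, which secures $R$ and raises her value from $s/r$ to $g/r$. At rate $(N-m)\lambda P_{m-1}$ another unsure voter receives one, which secures $R$ and moves her value to $gP_m/r$. She is therefore indifferent when
\[
gP_{m-1}-s+\lambda P_{m-1}\frac{g-s}{r}+(N-m)\lambda P_{m-1}\frac{gP_m-s}{r}=0.
\]
This is equation (5) of \citet{chen}. Dividing by $\lambda P_{m-1}/r$ turns it into $F_N(t)=0$, where
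\begin{equation}\label{eq:F}
F_N(t)=(N-m)\bigl(gP_m(t)-s\bigr)+b_N(t),\qquad
b_N(t)=g-s+\frac r\lambda\Bigl(g-\frac{s}{P_{m-1}(t)}\Bigr).
\end{equation}
Because $P_{m-1}\ge p_L$, the term $b_N$ is bounded on bounded time intervals, uniformly in $N$.

\begin{proposition}\label{p1}
For all $k\in(0,1]$ and $N\ge1$, there is exactly one equilibrium cut-off $\hat t_{k,N}$.
\end{proposition}

\section{Large Number of Agents}\label{sec:large}

From now on $k$ is fixed and $N\to\infty$. Propositions~\ref{p2} and~\ref{p3} together form the main theorem.

\subsection{Limit Cut-Off}

Define the myopic cut-off $\bar t>0$ by $gp_H(\bar t)=s$, and put
\[
\bar k=\kappa(\bar t)\in(0,1),\qquad k^*=w_H(\bar t)=\frac{\rho_Hg-s}{g-s}.
\]

\begin{proposition}\label{p2}
For $k\in(0,1)$, the cut-off $\hat t_{k,N}$ converges to the unique $\hat t_k\in(0,\bar t\,]$ such that
\[
\kappa(\hat t_k)=\min\{k,\bar k\}.
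\]
In particular, $\hat t_k$ tends to $0$ as $k\to0$, increases strictly on $(0,\bar k]$, and equals $\bar t$ on $[\bar k,1)$. For $k=1$, the cut-off converges to the date $\tilde t>\bar t$ given by $p_H(\tilde t)=rs/\bigl(rg+\lambda(g-s)\bigr)$.
\end{proposition}

For $k<1$, the first term of \eqref{eq:F} dominates, so the pivotal voter is myopic. She gives up when being pivotal becomes evidence for $L$, or when even state $H$ no longer justifies $R$, whichever comes first. For $k=1$ that term is absent, and she keeps the option value of experimenting. This is why the limit there is $\tilde t$ rather than the value $\bar t$ stated by Chen.

\subsection{Information Aggregation}

\begin{definition}\label{d1}
A sequence of profiles \emph{aggregates information} if, for every $\epsilon>0$, there is a date $t_\epsilon$ with the following property for all large $N$. With probability above $1-\epsilon$ in each state, the action used throughout $[t_\epsilon,\infty)$ is $R$ if the state is $H$ and $S$ if it is $L$.
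\end{definition}

Let $X_N$ be the number of sure winners at $\hat t_{k,N}$. Then $R$ is kept exactly when $X_N\ge kN$.

\begin{proposition}\label{p3}
For every $k\in(0,1]$,
\[
\Pr(X_N\ge kN\mid L)\to0,\qquad
\Pr(X_N\ge kN\mid H)\to
\begin{cases}
1&\text{if }k<k^*,\\
1/2&\text{if }k=k^*,\\
0&\text{if }k>k^*,
\end{cases}
\]
and the event $X_N>kN$ has the same limiting probabilities. Hence the equilibria aggregate information if and only if $k<k^*$. If $k>k^*$, then with probability tending to one, $S$ is used at all dates after the cut-off.\footnote{If $\rho_L=0$, one sure winner reveals $H$, so $P_{m-1}=P_m=p_H$ once $m\ge2$. The same proofs then give $\hat t_k=\bar t$ for all $k<1$, and Proposition~\ref{p3} is unchanged.}
\end{proposition}

For $k\le\bar k$, the group experiments until the neutral share reaches $k$. The threshold then separates the vote shares of the two states. For larger $k<1$, experimentation stops at $\bar t$, and the vote share in state $H$ stays at $k^*$ however high the threshold is.

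\section{Reversible Case}\label{sec:rev}

Suppose now that each vote decides only the current action. Sure winners still vote for $R$, and unsure voters follow a common pure strategy that depends on the history $h^t$ of vote totals. Profiles are understood to induce a well-defined, measurable path of play. Let $V(h^t,K)$ be the continuation payoff of an unsure voter, given $h^t$ and given that there are $K$ sure winners. Chen uses the following refinement.

\begin{definition}\label{d2}
An equilibrium is \emph{in undominated strategies} if unsure voters vote for $S$ after every history $h^t$, $t>0$, such that $V(h^t,K)\le s/r$ for all $K\in\{1,\dots,m-1\}$ compatible with $h^t$.
\end{definition}

\begin{proposition}\label{p4}
If $k\ge k^*$, no sequence of equilibria in undominated strategies aggregates information.
\end{proposition}

By symmetry, an unsure voter expects the average payoff of all those who are currently unsure. Given the state, little can be learned about the average type of a large group. For $k<1$, the option value of continuing is therefore small enough that unsure voters give up after at most $\bar t+O(N^{-1/2})$ units of experimentation.

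\section{Related Literature}\label{sec:lit}

The model and the four propositions are due to \citet{chen}, apart from the value $1/2$ and the correction at $k=1$. We know of no other proof of them. The equation $\kappa(t)=k$ is the logarithmic form of Chen's equation for the limit cut-off. Our proof dispenses with the decomposition of payoffs by state, the limits of their ratio along subsequences of cut-offs, and the case analysis of $x^k(1-x)^{1-k}$. In the reversible case, Chen argues by backward induction over short intervals that unsure voters stop by $\hat t_{k,N}$. We use a direct payoff bound, and neither need nor prove that finite-$N$ claim.

The idea that loss of control makes voters myopic comes from \citet{strulovici}, and \eqref{eq:F} expresses it for correlated types. Aggregation through pivotal inference goes back to \citet{fp}. The closest static argument is that of \citet{dm}, who characterize a jury's cut-off signal through a monotone function and study its limit. \citet{dos} derive static jury theorems from order statistics. The square-root term in our proof of Proposition~\ref{p4} has a familiar counterpart in the Gittins index of a Brownian reward process \citep{karatzas}. We invoke no result from these papers.

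\section{Concluding Remarks}\label{sec:end}

For $k<1$, the limit arguments use only two properties of $b_N$: it decreases in $t$, and it is locally bounded uniformly in $N$. The discount rate enters the equilibrium condition only through $b_N$, which explains why $\hat t_k$ and $k^*$ do not depend on it. Impatience affects the limit cut-off only at $k=1$, where $b_N$ is the whole of $F_N$.

\appendix
\section{Proofs}

We use two standard facts about a binomial variable $Y_N$ with parameters $N$ and $x_N$, where $x_N\to x\in(0,1)$. The law of large numbers says that $Y_N/N\to x$ in probability. The central limit theorem says that $(Y_N-Nx_N)/\sqrt{Nx(1-x)}$ converges in law to a standard normal variable.

\subsection{Proof of Proposition~\ref{p1}}

The function $F_N$ is continuous and strictly decreasing, because each $P_K$ is. By \eqref{eq:odds}, $\Pr(H\mid K,0)\ge q_0$. So $gP_K(0)>s$ by \eqref{eq:ass}, and $F_N(0)>0$. As $t\to\infty$, we have $P_{m-1}\le p_H\to0$, so $F_N\to-\infty$. Hence $F_N$ has exactly one root, and the root is positive. \qed

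\subsection{Proof of Proposition~\ref{p2}}

Let $k<1$, so that $N-m\to\infty$, and fix a date $t$. Recall that $b_N(t)$ is bounded in $N$.
\begin{itemize}
\item If $t<\hat t_k$, then $\kappa(t)<k$ and $t<\bar t$. By \eqref{eq:odds}, $gP_m(t)\to gp_H(t)>s$. Hence $F_N(t)\to+\infty$.
\item If $t>\hat t_k$, then $\kappa(t)>k$ or $t>\bar t$. In the first case $gP_m(t)\to gp_L(t)<s$ by \eqref{eq:odds}, and in the second $gP_m(t)\le gp_H(t)<s$. Hence $F_N(t)\to-\infty$.
\end{itemize}
The root of $F_N$ thus eventually lies between any two dates on opposite sides of $\hat t_k$, so it converges to $\hat t_k$. The listed properties of $\hat t_k$ hold because $\kappa$ increases strictly and continuously from $0$.

If $k=1$, then $\kappa(t)<k$ for all $t$, so $F_N(t)=b_N(t)\to g-s+(r/\lambda)\bigl(g-s/p_H(t)\bigr)$. This limit is positive before $\tilde t$ and negative after it, so the root converges to $\tilde t$. Since $p_H(\tilde t)<s/g$, we have $\tilde t>\bar t$. \qed

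\subsection{Proof of Proposition~\ref{p3}}

For $t>0$, the increments of $-\ln(1-x)$ and $\ln x$ over $[w_L(t),w_H(t)]$ are $\beta(t)$ and $\alpha$. Cauchy's mean value theorem gives an interior point $\xi$ with $\beta(t)/\alpha=\xi/(1-\xi)$, that is, $\xi=\kappa(t)$. Thus
\begin{equation}\label{eq:mvt}
w_L(t)<\kappa(t)<w_H(t),
\end{equation}
and in particular $\bar k<k^*$.

In state $\omega$, the variable $X_N$ is binomial with parameters $N$ and $w_\omega(\hat t_{k,N})$. If $k=1$, then $\Pr(X_N\ge N\mid\omega)\le\rho_H^N\to0$. If $k<1$, then $X_N/N\to w_\omega(\hat t_k)$ in probability. By \eqref{eq:mvt} and Proposition~\ref{p2},
\[
w_L(\hat t_k)<k\ \text{ always},\qquad w_H(\hat t_k)>k\ \text{ if }k\le\bar k,\qquad w_H(\hat t_k)=k^*\ \text{ if }k>\bar k.
\]
This gives every stated limit except the one for $k=k^*$ in state $H$.

In that case write $t_N=\hat t_{k,N}$, so that $t_N\to\bar t$. The equation $F_N(t_N)=0$ gives $P_m(t_N)=s/g+O(1/N)$. Since $\kappa(t_N)\to\bar k<k$, \eqref{eq:odds} shows that $p_H(t_N)-P_m(t_N)$ is exponentially small. Hence $p_H(t_N)=p_H(\bar t)+O(1/N)$, and $t_N=\bar t+O(1/N)$ because $p_H'(\bar t)\ne0$. The mean of $X_N$ is therefore $kN+O(1)$, and the central limit theorem gives the limit $1/2$ for both events.

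The cut-offs are bounded in $N$, so the claims about aggregation follow from these limits. \qed

\subsection{Proof of Proposition~\ref{p4}}

Consider a date at which $R$ has been used for a total time $\tau$ and there are $K<m$ sure winners. Condition on the state $\omega$ and on all past payoffs, and measure time $u$ from this date. The $n=N-K$ unsure voters are independently good with probability $p=p_\omega(\tau)$. Let $M_u$ be the expected fraction of good types among these $n$ agents, given the state and all payoffs up to $u$. Let $I_u\in\{0,1\}$ indicate that $R$ is in use, and put $D=\E\int_0^\infty e^{-ru}I_u\,du$. The profile treats the $n$ agents symmetrically, so the continuation payoff $v$ of each equals their average:
\[
v-\frac sr=\E\int_0^\infty e^{-ru}I_u\,(gM_u-s)\,du.
\]

The process $M$ is a bounded martingale of finite variation with $M_0=p$. For such a martingale, $\E(M_u-p)^2$ equals the expected sum of its squared jumps on $(0,u]$ \citep[Section II.6]{protter}. A jump occurs only when one of the $n$ agents receives her first lump sum. Jumps thus arrive at rate at most $n\lambda pI_u$ and have size at most $1/n$. Consequently
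\[
\int_0^\infty e^{-ru}\,\E(M_u-p)^2\,du\le\frac{\lambda p}{n}\int_0^\infty e^{-ru}\,\E\int_0^uI_y\,dy\,du=\frac{\lambda p}{rn}\,D.
\]
Writing $M_u=p+(M_u-p)$ and applying the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:bound}
v-\frac sr\le gD\Bigl(p+\sqrt{\frac{\lambda p}{rn}}-\frac sg\Bigr).
\end{equation}

Let $T_N>\bar t$ be the unique solution of
\[
p_H(T_N)+\sqrt{\frac{\lambda\,p_H(T_N)}{r(N-m+1)}}=\frac sg.
\]
Since $p\le p_H(\tau)$ and $n\ge N-m+1$, \eqref{eq:bound} gives $v\le s/r$ whenever $\tau\ge T_N$. The public history determines $\tau$. Averaging over the state and past payoffs therefore gives $V(h^t,K)\le s/r$ for all compatible $K<m$ once $\tau\ge T_N$. By Definition~\ref{d2}, unsure voters then vote for $S$.

Run the agents' Poisson processes on the clock $\tau$, and let $Y_N$ count the agents whose first lump sum is due by $T_N$. We have shown that $R$ can be used for an infinite time only if $Y_N\ge m$. In state $H$, the variable $Y_N$ is binomial with parameters $N$ and $w_H(T_N)$. If $k=1$, then $\Pr(Y_N\ge m\mid H)\le\rho_H^N\to0$. If $k^*\le k<1$, then $p_H(T_N)=s/g+O(N^{-1/2})$, so $T_N=\bar t+O(N^{-1/2})$. The mean of $Y_N$ is then $k^*N+O(\sqrt N)$, while $m\ge k^*N$. The central limit theorem gives $\limsup_N\Pr(Y_N\ge m\mid H)<1$. In both cases the requirement of Definition~\ref{d1} fails in state $H$. \qed

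\end{document}
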